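\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts, amsbsy}
\usepackage{mathrsfs}
\usepackage{esint}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{condition}[equation]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\dist}{\operatorname{dist}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\title[A short proof of the Harnack inequality]
{A short proof of the Harnack inequality for parabolic equations in double divergence form with singular lower order coefficients}
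\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35B45, 35B65; Secondary 35K10}
\keywords{Harnack inequality, double divergence form, Dini mean oscillation, Morrey class}

\begin{abstract}
We give an elementary proof of the Harnack inequality of Gy\"ongy and Kim for parabolic equations in double divergence form, with principal coefficients of Dini mean oscillation in $x$ and lower order coefficients in Morrey classes.
One application of Duhamel's formula shows that, on small scales, the fundamental solution of the full operator is pointwise close to a Gaussian.
Two test functions built from it then give the two halves of the inequality.
Only the classical theory of equations with smooth coefficients is quoted.
\end{abstract}
\maketitle

\section{Introduction and main results}

This note concerns nonnegative solutions of the equation
\begin{equation}\label{eq}
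\sL^*u-cu:=-\partial_t u+D_{ij}(a^{ij}u)-D_i(b^iu)-cu=0,
\end{equation}
in which repeated indices are summed and $\sL^*$ is formally adjoint to
\[
\sL v:=\partial_t v+a^{ij}D_{ij}v+b^iD_iv.
\]
For $c=0$, this is the Fokker--Planck--Kolmogorov equation for the density of a diffusion; see \cite{BKRS15}.
The matrix $\mathbf A=(a^{ij})$ will be uniformly elliptic and of Dini mean oscillation in $x$, while $\vec b=(b^1,\ldots,b^d)$ and $c$ may be unbounded.
The hypotheses are written out in Section~\ref{sec2}.

Our purpose is to give a simple proof of the following theorem of Gy\"ongy and Kim \cite[Theorem 1.1]{GK24}.

\begin{theorem}\label{thm_main}
Let the coefficients satisfy Conditions \ref{cond1} and \ref{cond2}, let $0<r<R/4$, and let $u\ge 0$ be a weak solution of \eqref{eq} in $(t_0-16r^2,t_0)\times B_{4r}(x_0)$.
Then
\[
\sup_{(t_0-3r^2,t_0-2r^2)\times B_r(x_0)}u\le N\inf_{(t_0-r^2,t_0)\times B_r(x_0)}u,
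\]
with $N=N(d,\delta,\omega^{\mathsf x}_{\mathbf A},p,q,\beta,\mathfrak b,\mathfrak c,R)$.
\end{theorem}

Suprema and infima of $u$ are essential ones.
The statement in \cite{GK24} has $B_{r/3}(x_0)$ in place of $B_r(x_0)$ and is contained in this one.

We first recall what is known.
The Harnack inequalities of Moser \cite{Moser64} and of Krylov and Safonov \cite{KS80} hold for measurable coefficients, but in double divergence form even continuous coefficients allow locally unbounded solutions \cite{Bauman84}.
For $\mathbf A$ of Dini mean oscillation and no lower order terms, the inequality is due to Dong, Escauriaza, and Kim \cite{DEK18, DEK21}, who used normalized adjoint solutions and compactness.
Singular lower order terms were treated by Bogachev, R\"ockner, and Shaposhnikov \cite{BRS23} for elliptic equations, and in \cite{GK24} for parabolic ones.
The proof in \cite{GK24} solves two auxiliary equations by Krylov's theory in Morrey spaces \cite{Krylov2023}.
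The first solution is a multiplier that regularizes $c$, and the second defines a Zvonkin transform that regularizes $\vec b$.
An extra space variable then moves both terms into the principal part, so that \cite{DEK21} applies.

Recently, Dong, Kim, and Lee \cite{DKL26} found a more direct proof for equations without lower order terms, referring to \cite{BRS23, GK24} for those terms.
Their parabolic argument relies on the local boundedness estimate of \cite{DEK21}, the decay estimate for the fundamental solution from \cite{DKL22}, the $W^{1,2}_p$ theory for $\mathrm{VMO}_x$ coefficients, and the Krylov--Safonov theorem.

The proof below uses none of these results and none of the three transformations.
It treats the oscillation of $\mathbf A$ and the coefficients $\vec b$ and $c$ as a single error term, and shows that on small scales the fundamental solution $G$ satisfies
\[
\abs{G(X,Y)-\Gamma_X(Y)}\le\varepsilon\abs{X-Y}^{-d}
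\]
for an explicit Gaussian $\Gamma_X$ (Proposition~\ref{prop_key}).
Testing \eqref{eq} with a concave function of a potential of $G$ bounds $\sup u$ by an integral of $u$.
Testing with a convex function bounds this integral by $\inf u$.
All test functions are smooth, so no regularity of $u$ is needed beforehand.

Several ingredients come from earlier work, of which \cite{DKL26} is the closest.
Comparison with a frozen Gaussian is Levi's parametrix method.
Freezing $\mathbf A$ by averaging over balls of radius $\sqrt{t-s}$, with the resulting $L_1$ bound for the error, appears in dyadic form in \cite[Lemma 3.3]{DKL26}.
A convex truncation is used for the lower bound in \cite[Section 3.2]{DKL26}, and the route from kernel bounds to the Harnack inequality goes back to Fabes and Stroock \cite{FS86}.
For $\vec b=0$ and $c=0$, the bounds for $G$ and its derivatives that we reprove are known from \cite{DKL22} and \cite[Theorem 3.2]{DEK21}.
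We measure $\vec b$ and $c$ by Kato norms, as is customary in the perturbation theory of heat kernels (see, for example, \cite{Zhang97, CHXZ17}), and we handle $L_1$ solutions by duality in the spirit of Brezis \cite{Brezis}.
The simplification comes from two points: the pointwise comparison closes by itself, lower order terms included, and the concave test function turns it into local boundedness.

Section~\ref{sec2} contains the hypotheses and two elementary lemmas.
Theorem~\ref{thm_main} is proved in Section~\ref{sec3}, and Section~\ref{sec4} deduces the elliptic inequality.

\section{Preliminaries}\label{sec2}

Points of $\bR^{d+1}$ are written $X=(t,x)$, $Y=(s,y)$, $Z=(\tau,z)$, and distances are parabolic:
$\abs{X-Y}=\max(\sqrt{\abs{t-s}},\abs{x-y})$.
The symbol $D$ denotes derivatives in space.
We put
\[
C_r(X)=(t-r^2,t)\times B_r(x),\qquad \tilde C_r(X)=(t,t+r^2)\times B_r(x),\qquad C_r=C_r(0),
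\]
and
\[
\omega^{\mathsf x}_{\mathbf A}(r)=\sup_{X\in\bR^{d+1}}\fint_{C_r(X)}\Bigl\lvert\mathbf A(s,y)-\fint_{B_r(x)}\mathbf A(s,z)\,dz\Bigr\rvert\,dy\,ds.
\]
For $p,q\ge1$, let $L_{p,q}$ be the mixed norm space with exponent $p$ in $x$ and $q$ in $t$.
The Morrey space $E_{p,q,\beta}$ is defined by the norm
\[
\norm{g}_{E_{p,q,\beta}}=\sup_{\rho\le1,\;X\in\bR^{d+1}}\rho^\beta\,
\frac{\norm{g}_{L_{p,q}(C_\rho(X))}}{\norm{1}_{L_{p,q}(C_\rho(X))}}.
\]
The two conditions and the notion of solution below are those of \cite{GK24}.

\begin{condition}\label{cond1}
For some $\delta\in(0,1]$, each $\mathbf A(X)$ is a symmetric matrix with eigenvalues in $[\delta,1/\delta]$, and $\int_0^1\omega^{\mathsf x}_{\mathbf A}(\rho)\,d\rho/\rho<\infty$.
\end{condition}

\begin{condition}\label{cond2}
For some $p,q\in(1,\infty)$ and $\beta\in(0,1)$ with $d/p+2/q\ge\beta$, and for finite $\mathfrak b$ and $\mathfrak c$,
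\[
\norm{\vec b}_{E_{p,q,\beta}}<\mathfrak b,\qquad \norm{c}_{E_{\tilde p,\tilde q,\beta+1}}<\mathfrak c,
\qquad\text{where}\quad\tilde p=\frac{\beta p}{\beta+1},\quad\tilde q=\frac{\beta q}{\beta+1}.
\]
\end{condition}

As in \cite{GK24}, the spaces are defined for exponents at least $1$, so $\tilde p,\tilde q\ge1$ is part of Condition~\ref{cond2}; see also Remark~\ref{rmk_exp}.
We use this condition only through the following consequence of H\"older's inequality:
\begin{equation}\label{morrey}
\fint_{C_\rho(X)}\abs{\vec b}\le\mathfrak b\rho^{-\beta},\qquad
\fint_{C_\rho(X)}\abs{c}\le\mathfrak c\rho^{-1-\beta}\qquad(\rho\le1,\ X\in\bR^{d+1}).
\end{equation}

\begin{definition}
A function $u$ is a weak solution of \eqref{eq} in an open set $Q$ if $u$, $\vec bu$, $cu\in L_{1,\mathrm{loc}}(Q)$ and $\int u\,(\sL-c)\phi=0$ for all $\phi\in C_c^\infty(Q)$.
\end{definition}

We shall work under the smallness assumption
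\begin{equation}\label{small}
\int_0^\infty\frac{\omega^{\mathsf x}_{\mathbf A}(\rho)}{\rho}\,d\rho\le\kappa,\quad\;
\sup_X\int\frac{\abs{\vec b(Z)}\,dZ}{\abs{X-Z}^{d+1}}\le\kappa,\quad\;
\sup_X\int\frac{\abs{c(Z)}\,dZ}{\abs{X-Z}^{d}}\le\kappa.
\end{equation}
It is invariant under translations and under time reversal.
It is also invariant under the parabolic scaling of \eqref{eq}, which replaces $\mathbf A$, $\vec b$, $c$ by $\mathbf A$, $\rho\vec b$, $\rho^2c$ evaluated at $(\rho^2t,\rho x)$.

From now on, $N$ denotes constants depending only on $d$ and $\delta$, unless indicated otherwise.
We say that $\kappa$ is \emph{small} if it lies below a positive threshold depending only on $d$ and $\delta$; the threshold will be lowered finitely many times.

\begin{lemma}\label{lem_local}
Assume Condition~\ref{cond1} and \eqref{morrey}, and let $\kappa>0$.
There is $r_0=r_0(d,\delta,\omega^{\mathsf x}_{\mathbf A},\beta,\mathfrak b,\mathfrak c,\kappa)\in(0,1]$ such that, for any $X_0$, the coefficients can be changed outside $C_{r_0}(X_0)$ so that \eqref{small} holds, with the same $\delta$.
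\end{lemma}

\begin{proof}
Put $\mathbf A=\mathbf I$ for $t\notin(t_0-r_0^2,t_0)$, and put $\vec b=0$, $c=0$ outside $C_{r_0}(X_0)$.
The new mean oscillation is at most $\min(\omega^{\mathsf x}_{\mathbf A}(\rho),Nr_0^2\rho^{-2})$.
By dominated convergence, the integral of this minimum against $d\rho/\rho$ tends to $0$ with $r_0$.
By \eqref{morrey}, the new $\vec b$ and $c$ satisfy
\[
\int_{\abs{X-Z}<\rho}\abs{\vec b}\le N\mathfrak b\min(\rho,r_0)^{d+2-\beta},\qquad
\int_{\abs{X-Z}<\rho}\abs{c}\le N\mathfrak c\min(\rho,r_0)^{d+1-\beta}
\]
for all $\rho>0$.
Using Fubini's theorem and
\begin{equation}\label{layer}
\abs{X-Z}^{-m}=m\int_{\abs{X-Z}}^\infty\rho^{-m-1}\,d\rho,
\end{equation}
we bound the last two integrals in \eqref{small} by $N(1-\beta)^{-1}(\mathfrak b+\mathfrak c)r_0^{1-\beta}$.
\end{proof}

We call coefficients \emph{smooth} if they are bounded together with their derivatives of each order.
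Let $\mathbf A$ be smooth and fix $X$.
For $s<t$, set
\[
\bar{\mathbf A}(s)=\fint_{B_{\sqrt{t-s}}(x)}\mathbf A(s,z)\,dz,
\]
and let $\Gamma_X(s,\cdot)$ be the Gaussian probability density on $\bR^d$ with mean $x$ and covariance $2\int_s^t\bar{\mathbf A}(\tau)\,d\tau$.
Then $\partial_s\Gamma_X+\bar a^{ij}D_{ij}\Gamma_X=0$.
The eigenvalues of the covariance are comparable to $t-s$, so the explicit formula gives
\begin{equation}\label{gauss}
\abs{D^k\Gamma_X(Y)}\le\frac{N(t-s)^{d/2}}{\abs{X-Y}^{2d+k}}\le\frac{N}{\abs{X-Y}^{d+k}}\qquad(0\le k\le3).
\end{equation}
It also gives a constant $\lambda=\lambda(d,\delta)\in(0,1)$ such that
\begin{equation}\label{gauss_low}
\Gamma_X(Y)\ge4\lambda\qquad\text{for }X\in C_1,\quad Y\in C^-:=(-6,-2)\times B_2.
\end{equation}
The next estimate is a continuous version of \cite[(3.6)]{DKL26}.

\begin{lemma}\label{lem_freeze}
If $\mathbf A$ is smooth and satisfies \eqref{small}, then
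\[
\int_{s<t}\abs{\mathbf A(Y)-\bar{\mathbf A}(s)}\,\frac{(t-s)^{d/2}}{\abs{X-Y}^{2d+2}}\,dY\le N\kappa.
\]
\end{lemma}

\begin{proof}
If $0<t-s<\rho^2$, then $B=B_\rho(x)$ contains $B_{\sqrt{t-s}}(x)$, and therefore
\[
(t-s)^{d/2}\int_B\abs{\mathbf A(s,y)-\bar{\mathbf A}(s)}\,dy\le\rho^d\int_B\fint_B\abs{\mathbf A(s,y)-\mathbf A(s,z)}\,dz\,dy.
\]
Integration in $s$ gives $\int_{C_\rho(X)}(t-s)^{d/2}\abs{\mathbf A-\bar{\mathbf A}}\le N\rho^{2d+2}\omega^{\mathsf x}_{\mathbf A}(\rho)$.
Now apply \eqref{layer} with $m=2d+2$.
\end{proof}

The only facts we quote are the following classical ones; see \cite[Chapters 1 and 9]{Friedman} or \cite[Chapter IV]{LSU}.
For smooth, uniformly elliptic coefficients, $\sL-c$ has a fundamental solution $G(X,Y)\ge0$.
It is smooth for $X\ne Y$, vanishes for $s\ge t$, and satisfies $(\sL-c)G(X,\cdot)=0$ away from $X$.
For each $T>0$, the classical Gaussian estimates imply
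\begin{equation}\label{finite}
\sup_{0<t-s\le T}\abs{X-Y}^{d+k}\abs{D_y^kG(X,Y)}<\infty\qquad(k=0,1,2).
\end{equation}
We use only the finiteness of these quantities.
For $f\in C_c^\infty(\bR^{d+1})$, the function
\[
Gf(Y):=\int G(X,Y)f(X)\,dX
\]
is smooth and solves $(\sL-c)Gf=-f$, and it is bounded with its derivatives on each half-space $\{s>-T\}$.
Finally, if $v$, $Dv$, $D^2v$, $\partial_tv$ are bounded and continuous on $[s,t]\times\bR^d$, then Duhamel's formula holds:
\begin{equation}\label{duhamel}
v(Y)=\int_{\bR^d}G(X,Y)v(X)\,dx-\int_{s<\tau<t}G(Z,Y)\,(\sL-c)v(Z)\,dZ.
\end{equation}

\section{Proof of the main theorem}\label{sec3}

In Sections \ref{sec3.1}--\ref{sec3.3}, we assume Condition~\ref{cond1} and \eqref{small} with $\kappa$ small.

\subsection{Comparison of the fundamental solution with a Gaussian}\label{sec3.1}

\begin{proposition}\label{prop_key}
If the coefficients are smooth, then for $s<t$,
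\[
\abs{G(X,Y)-\Gamma_X(Y)}\le N\kappa^{2/(d+2)}\abs{X-Y}^{-d}.
\]
In particular,
\begin{equation}\label{G_bounds}
G(X,Y)\le N\abs{X-Y}^{-d},\qquad\text{and}\qquad G\ge3\lambda\ \text{ on }C_1\times C^-.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{gauss}, Lemma~\ref{lem_freeze}, and \eqref{small}, the error
\[
E:=(\sL-c)\Gamma_X=(a^{ij}-\bar a^{ij})D_{ij}\Gamma_X+b^iD_i\Gamma_X-c\,\Gamma_X
\]
satisfies $\int_{\tau<t}\abs{E(Z)}\,dZ\le N\kappa$.
Put $\ell=\abs{X-Y}$ and $\theta=\kappa^{1/(d+2)}\le1/2$.
We claim that
\begin{equation}\label{weighted}
\int_{\tau<t}\frac{\abs{E(Z)}}{\abs{Z-Y}^d}\,dZ\le N\theta^2\ell^{-d}.
\end{equation}
The region $\abs{Z-Y}\ge\theta\ell$ contributes at most $N\kappa(\theta\ell)^{-d}=N\theta^2\ell^{-d}$.
In the region $\abs{Z-Y}<\theta\ell$ we have $\abs{X-Z}\ge\ell/2$, so by \eqref{gauss} the integrand is at most
\[
\frac{N}{\ell^{d}}\left(\frac{\ell^{-2}}{\abs{Z-Y}^d}+\frac{\abs{\vec b(Z)}}{\abs{Z-Y}^{d+1}}+\frac{\abs{c(Z)}}{\abs{Z-Y}^d}\right).
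\]
This region thus contributes at most $N\ell^{-d}(\theta^2+\kappa)$, and \eqref{weighted} follows.

Apply \eqref{duhamel} to $v=\Gamma_X$ on $[s,t']\times\bR^d$ and let $t'\uparrow t$.
Since $\Gamma_X(t',\cdot)$ is an approximate identity at $x$, we obtain
\[
G(X,Y)-\Gamma_X(Y)=\int_{s<\tau<t}G(Z,Y)E(Z)\,dZ,
\]
where the integral converges absolutely by \eqref{finite} and \eqref{weighted}.
Let $M$ be the supremum in \eqref{finite} with $k=0$.
For $t-s\le T$, we get
\[
\abs{G(X,Y)-\Gamma_X(Y)}\le NM\theta^2\ell^{-d}.
\]
Hence $M\le N+N\theta^2M$, and so $M\le N$ for small $\kappa$, whatever $T$ is.
This proves the first assertion.
The bounds \eqref{G_bounds} follow from \eqref{gauss} and \eqref{gauss_low}, since $\abs{X-Y}\ge1$ on $C_1\times C^-$.
\end{proof}

\subsection{Construction of test functions}\label{sec3.2}

We would like to test \eqref{eq} with functions of $Gf$.
Since the coefficients are rough, we use the fundamental solution of a smooth approximation instead.
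The next lemma serves only to control the error that this causes.

\begin{lemma}\label{lem_deriv}
Let $\mathbf A$ be smooth.
If $v$ is smooth near the closure of $\tilde C_\rho(Y)$ and $g=\partial_tv+a^{ij}D_{ij}v$, then
\begin{equation}\label{D2}
\abs{D^2v(Y)}\le N\sup_{\tilde C_\rho(Y)}\bigl(\kappa\abs{D^2v}+\rho\abs{Dg}+\rho^{-2}\abs v\bigr).
\end{equation}
Moreover, the fundamental solution $G_0$ of $\partial_t+a^{ij}D_{ij}$ satisfies
\begin{equation}\label{DG}
\abs{D_yG_0(X,Y)}\le N\abs{X-Y}^{-d-1}.
\end{equation}
\end{lemma}

\begin{proof}
Define $\bar{\mathbf A}$ and $\Gamma$ as in Section~\ref{sec2}, but with pole $Y$ and with time reversed.
Thus $\partial_\tau\Gamma=\bar a^{ij}D_{ij}\Gamma$ for $\tau>s$.
Let $\eta$ be a standard cut-off function supported in $\{\abs{Z-Y}<\rho\}$ and equal to $1$ on $\{\abs{Z-Y}\le\rho/2\}$.
Put $\phi=\eta\Gamma$ and $F=\partial_\tau\phi-\bar a^{ij}D_{ij}\phi$.
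Then $\phi$ obeys the bounds \eqref{gauss}.
Also $\abs{D^2F}\le N\rho^{-d-4}$, because every term of $F$ contains a derivative of $\eta$.
Integrating by parts in $z$, we find
\[
\frac{d}{d\tau}\int\phi\,D_{kl}v\,dz
=\int\bigl(-D_{kl}\phi\,(a^{ij}-\bar a^{ij})D_{ij}v-D_k\phi\,D_lg+v\,D_{kl}F\bigr)\,dz.
\]
The integral of the left side over $s<\tau<s+\rho^2$ is $-D_{kl}v(Y)$.
On $\tilde C_\rho(Y)$ we have
\[
\int\abs{D^2\phi}\,\abs{\mathbf A-\bar{\mathbf A}}\le N\kappa,\qquad
\int\abs{D\phi}\le N\rho,\qquad\int\abs{D^2F}\le N\rho^{-2},
\]
the first by Lemma~\ref{lem_freeze}.
This proves \eqref{D2}.

Now take $v=G_0(X,\cdot)$ and $\rho=\abs{X-Y}/2$, and let $M$ be the supremum in \eqref{finite} for $G_0$ with $k=2$.
From \eqref{D2} and \eqref{G_bounds} we get $M\le N\kappa M+N$, so $M\le N$.
Thus $\abs v\le N\rho^{-d}$ and $\abs{D^2v}\le N\rho^{-d-2}$ on $\{s\}\times B_\rho(y)$, and Taylor's formula gives \eqref{DG}.
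\end{proof}

We return to rough coefficients.
Let $\mathcal F$ be the set of nonnegative $f\in C_c^\infty(C_1)$ with $\int f=1$.

\begin{lemma}\label{lem_test}
Let $Q$ be a bounded open set, and let $u\ge0$ satisfy $u$, $\vec bu$, $cu\in L_1(Q)$.
For any $f\in\mathcal F$, $\mu\in[0,1]$, and $\sigma>0$, there are $v,w\in C^\infty(\bR^{d+1})$ such that
\begin{enumerate}
\item[(i)] $0\le w\le N\dist(\cdot,C_1)^{-d}$, $w\ge3\lambda$ on $C^-$, and $w=0$ on $\{t\ge t_f\}$ for some $t_f<0$;
\item[(ii)] $w-\frac32\mu\le v\le w-\frac12\mu$;
\item[(iii)] the function $h:=(\sL-c)v+f$ satisfies $\int_Qu\abs h\le\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbf A'$ be a mollification of $\mathbf A$.
Let $\vec b'$ be a mollification of $\vec b\,1_{Q\cap\{\abs{\vec b}\le m\}}$ with $m$ large, and define $c'$ in the same way, with its own parameters.
These operations preserve $\delta$ and, by Fubini's theorem, each inequality in \eqref{small}.
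By dominated convergence, each of
\[
\int_Qu\abs{c-c'},\qquad\int_Qu\abs{\vec b-\vec b'},\qquad\int_Qu\abs{\mathbf A-\mathbf A'}
\]
can be made arbitrarily small.
Let $G$ be the fundamental solution of the resulting operator $\sL'-c'$, and set
\[
w=Gf,\qquad v=w-\mu(1-Gc').
\]
Then $(\sL'-c')v=-f$.
Property (i) follows from \eqref{G_bounds}.
So does (ii), since $\abs{Gc'}\le N\kappa\le1/2$.

To obtain (iii), let $\norm\cdot$ be the supremum norm on a half-space $\{t>-T\}$ containing $Q$.
The norms of $v$, $Dv$, and $D^2v$ are finite.
We claim that
\begin{equation}\label{three}
\norm v\le K_0(f),\qquad\norm{Dv}\le K_1(f,c'),\qquad\norm{D^2v}\le K_2(f,c',\vec b'),
\end{equation}
where the constants depend only on $d$, $\delta$, and the indicated functions.

The first bound follows from \eqref{G_bounds} and (ii).
For the second, note that
\[
g:=\partial_tv+(a')^{ij}D_{ij}v=-f-\vec b'\cdot Dv+c'v
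\]
belongs to $C_c^\infty(\bR^{d+1})$, and that $v+\mu=0$ for large $t$.
By \eqref{duhamel}, $v+\mu=-G_0g$, where $G_0$ corresponds to $\mathbf A'$.
Hence \eqref{DG} and \eqref{small} give
\[
\norm{Dv}\le N\kappa\norm{Dv}+K(f,c'),
\]
and we absorb the first term on the right.
For the third bound, \eqref{D2} and the first two bounds give
\[
\norm{D^2v}\le N(\kappa+\rho\norm{\vec b'})\norm{D^2v}+K(\rho,f,c',\vec b'),
\]
and we take $\rho$ small depending on $\norm{\vec b'}$.
This proves \eqref{three}.

Since $h=(\sL-c)v-(\sL'-c')v$, it follows that
\[
\int_Qu\abs h\le K_0\int_Qu\abs{c-c'}+K_1\int_Qu\abs{\vec b-\vec b'}+K_2\int_Qu\abs{\mathbf A-\mathbf A'}.
\]
Choose first $c'$, then $\vec b'$, and then $\mathbf A'$ so that each term is at most $\sigma/3$.
\end{proof}

\subsection{Upper and lower bounds for solutions}\label{sec3.3}

Both bounds come from the chain rule.
For $v$ and $h$ as in Lemma~\ref{lem_test} and a smooth function $\Phi$, it reads
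\begin{equation}\label{chain}
(\sL-c)\Phi(v)=\Phi'(v)(h-f)+\Phi''(v)\,\mathbf ADv\cdot Dv+c\,\bigl(v\Phi'(v)-\Phi(v)\bigr).
\end{equation}

\begin{proposition}\label{prop_up}
If $u\ge0$ is a weak solution of \eqref{eq} in a neighborhood of $\overline{C_2}$, then
\[
\sup_{C_1}u\le N\int_{C_2}u.
\]
\end{proposition}

\begin{proof}
Suppose first that $u$ is a solution near $\overline{C_3}$.
Apply Lemma~\ref{lem_test} with $Q=C_3$ and $\mu=0$, so that $v=w\ge0$.
Take $\Phi(v)=v+1-e^{-v}$.
For $v\ge0$,
\[
\Phi(0)=0,\qquad1\le\Phi'\le2,\qquad\Phi''=-e^{-v},\qquad\abs{v\Phi'-\Phi}\le1.
\]
Let $0\le\eta\le1$ be a cut-off function supported in $\{\abs X<3\}$ and equal to $1$ on $\{\abs X\le2\}$.
By (i), the function $\phi=\eta^2\Phi(v)$ belongs to $C_c^\infty(C_3)$, and $v\le N$ wherever a derivative of $\eta$ is nonzero.
We have
\[
(\sL-c)\phi=\eta^2(\sL-c)\Phi(v)+4\eta\Phi'(v)\,\mathbf ADv\cdot D\eta+\Phi(v)\sL(\eta^2).
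\]
The middle term is at most $\eta^2e^{-v}\mathbf ADv\cdot Dv+16e^v\mathbf AD\eta\cdot D\eta$, and the first part of this cancels the term with $\Phi''$ in \eqref{chain}.
Therefore
\[
(\sL-c)\phi\le-f+2\abs h+N(1+\abs{\vec b}+\abs c).
\]
Multiply by $u$, integrate over $C_3$, and let $\sigma\to0$.
Since $f\in\mathcal F$ is arbitrary,
\[
\sup_{C_1}u\le N\int_{C_3}(1+\abs{\vec b}+\abs c)\,u.
\]

Now let $u$ be as in the statement.
By scaling, whenever $\overline{C_{3\rho}(X)}$ lies in its domain,
\[
\sup_{C_\rho(X)}u\le\frac{N}{\rho^{d+2}}\int_{C_{3\rho}(X)}(1+\rho\abs{\vec b}+\rho^2\abs c)\,u
\le\frac{N}{\rho^{d+2}}\int_{C_{3\rho}(X)}u+N\kappa\sup_{C_{3\rho}(X)}u,
\]
where the last step uses \eqref{small}.
The first inequality shows that $u$ is locally bounded.
Hence
\[
M:=\sup_{1\le r<2}\,(2-r)^{d+2}\sup_{C_r}u<\infty.
\]
If $\rho=(2-r)/6$, the cylinders $C_\rho(X)$ with $X\in C_r$ cover $C_r$, and $C_{3\rho}(X)\subset C_{(r+2)/2}$.
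Thus $M\le N\int_{C_2}u+N\kappa M$, and the assertion follows for small $\kappa$.
\end{proof}

\begin{proposition}\label{prop_low}
There is $L=L(d,\delta)\ge3$ such that, if $u\ge0$ is a weak solution of \eqref{eq} in $C_L$ with $u$, $\vec bu$, $cu\in L_1(C_L)$, then
\[
\int_{C^-}u\le N\inf_{C_1}u.
\]
\end{proposition}

\begin{proof}
Choose $L\ge3$ with $N(L-2)^{-d}<\lambda/2$, where $N$ is the constant in Lemma~\ref{lem_test}(i).
Apply that lemma with $Q=C_L$ and $\mu=\lambda$.
By (i) and (ii), $v\ge\lambda$ on $C^-$, while $v<0$ if $\abs x\ge L-1$ or $t\ge t_f$.

Take $\Phi$ smooth and convex, with $\Phi=0$ on $(-\infty,0]$ and $\Phi'=1$ on $[\sigma,\infty)$.
Then
\[
0\le\Phi'\le1,\qquad\Phi(v)\ge\max(v-\sigma,0),\qquad0\le v\Phi'-\Phi\le\sigma.
\]
Let $\chi=\chi(t)$ be smooth and nondecreasing, with $0\le\chi\le1$, $\chi=0$ for $t\le-7$, and $\chi'\ge1/5$ on $(-6,-2)$.
Then $\phi=\chi\Phi(v)$ belongs to $C_c^\infty(C_L)$, and \eqref{chain} gives
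\[
(\sL-c)\phi=\chi'\Phi(v)+\chi(\sL-c)\Phi(v)\ge\tfrac15(\lambda-\sigma)1_{C^-}-f-\abs h-\sigma\abs c.
\]
Multiply by $u$, integrate over $C_L$, and let $\sigma\to0$.
We obtain $\lambda\int_{C^-}u\le5\int uf$ for every $f\in\mathcal F$, which is the assertion.
\end{proof}

\subsection{Proof of the Harnack inequality}

Fix a small $\kappa$ for which the preceding results hold, and take $r_0$ from Lemma~\ref{lem_local}.
Let $u$ be as in Theorem~\ref{thm_main}.
Suppose that $L\rho\le r_0$ and $\overline{C_{L\rho}(X)}\subset C_{4r}(t_0,x_0)$.
Change the coefficients outside $C_{r_0}(X)$ as in Lemma~\ref{lem_local}, and rescale $C_{L\rho}(X)$ to $C_L$.
Proposition~\ref{prop_up}, applied on $C_2(-2,0)=C^-$, and Proposition~\ref{prop_low} then yield
\begin{equation}\label{step}
\sup_{C_\rho(t-2\rho^2,x)}u\le N\inf_{C_\rho(t,x)}u.
\end{equation}

It remains to chain these inequalities.
Take
\[
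X^-\in(t_0-3r^2,t_0-2r^2)\times B_r(x_0),\qquad X^+\in(t_0-r^2,t_0)\times B_r(x_0)
\]
such that $u(X^\pm)=\lim_{\varepsilon\to0}\fint_{C_\varepsilon(X^\pm)}u$; almost all points have this property.
Let $n\ge8$ be the least integer with $L\sqrt{3/(2n)}\le\min(1,4r_0/R)$, and put
\[
\rho^2=\frac{t^+-t^-}{2n},\qquad Y_k=(s_k,y_k)=X^-+\frac kn(X^+-X^-)\quad(0\le k\le n).
\]
Since $r^2<t^+-t^-<3r^2$, we have $L\rho\le\min(r,r_0)$, so \eqref{step} applies at each $Y_k$.
Moreover,
\[
s_k-s_{k-1}=2\rho^2,\qquad\abs{y_k-y_{k-1}}<2r/n\le r/\sqrt{2n}<\rho.
\]
Hence $C_\rho(s_k-2\rho^2,y_k)$ contains $C_\varepsilon(Y_{k-1})$ for small $\varepsilon$, and \eqref{step} gives
\[
\fint_{C_\varepsilon(Y_{k-1})}u\le N\fint_{C_\varepsilon(Y_k)}u\qquad(1\le k\le n).
\]
Iterating and letting $\varepsilon\to0$, we get $u(X^-)\le N^nu(X^+)$.
As $n$ depends only on $L$, $r_0$, and $R$, Theorem~\ref{thm_main} is proved.\qed

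\begin{remark}\label{rmk_exp}
Theorem~\ref{thm_main} would be false if Condition~\ref{cond2} were read with quasi-norms for $\tilde p<1$ or $\tilde q<1$.
Take $\mathbf A=\mathbf I$, $\vec b=0$, any $H>0$, and an $\ell$-periodic set $S\subset\bR$ of density $\theta$.
If $\tilde q<1$, then $c=H\theta^{-1}1_S(t)$ has Morrey quasi-norm below $1$ once $\theta$, and then $\ell$, are small.
Yet the solution $\exp(-\int_0^tc)$ decays at the arbitrarily large mean rate $H$.
If $\tilde p<1$, take $c=H\theta^{-1}1_S(x^1)$ and $u=e^{-\nu t}\psi(x^1)$, where $\psi>0$ is the principal periodic eigenfunction of $-\psi''+c\psi=\nu\psi$.
Here $\nu\to H$ as $\ell\to0$.
\end{remark}

\section{Harnack inequality for elliptic equations}\label{sec4}

Since Condition~\ref{cond2} entered only through \eqref{morrey}, the elliptic inequality of \cite[Section 4]{GK24}, which extends \cite[Theorem 3.5]{BRS23}, needs no separate argument.

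\begin{theorem}
Let $\mathbf A=\mathbf A(x)$ satisfy Condition~\ref{cond1}.
Let $\vec b\in L_{p_0}(B_R)$ and $c\in L_{p_0/2}(B_R)$, where $p_0>d$ and $p_0\ge2$.
If $0<r<R/4$ and $u\ge0$ is a weak solution of
\[
D_{ij}(a^{ij}u)-D_i(b^iu)-cu=0\quad\text{in }B_{4r},
\]
then $\sup_{B_r}u\le N\inf_{B_r}u$, with $N$ determined by $d$, $\delta$, $\omega^{\mathsf x}_{\mathbf A}$, $p_0$, $R$, and the norms of $\vec b$ and $c$.
\end{theorem}

\begin{proof}
Extend $\vec b$ and $c$ by zero.
By H\"older's inequality, \eqref{morrey} holds with $\beta=d/p_0$, because $2\beta\le1+\beta$.
Now apply the result of Section~\ref{sec3} to $u$, viewed as a solution of \eqref{eq} that does not depend on $t$.
\end{proof}

\end{document}
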